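\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\n}[1]{\mathbb{#1}}
\newcommand{\bb}[1]{\mathscr{#1}}
\newcommand{\Q}{\mathfrak Q}
\newcommand{\HP}{\mathbb H P}
\newcommand{\VecQ}{{\rm Vec}^{2m}_{\mathfrak Q}}
\newcommand{\virg}[1]{``#1''}

\begin{document}

\title[\virg{Quaternionic} Bloch-bundles and the orbit space]{Classification of \virg{Quaternionic} Bloch-bundles\\ by descent to the orbit space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{{\bf MSC2020} Primary: 57R22; Secondary: 55R91, 55N91.}
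\thanks{{\bf Keywords.} Class AII, \virg{Quaternionic} vector bundle, FKMM-invariant, Euler class.}

\begin{abstract}
We give a short proof of the De Nittis--Gomi classification of \virg{Quaternionic} vector bundles in dimension $d\leqslant4$. Up to a trivial summand, such a bundle is a quaternionic line bundle with a linear involution, and its FKMM-invariant lists the signs by which the involution acts over the fixed points. When the signs of two bundles agree, the $\n H$-linear maps between them form an ordinary real vector bundle of rank four on the orbit space, and a nowhere vanishing section of it is an isomorphism. For $d\leqslant3$ such a section exists because $4>d$. For $d=4$ the obstruction is half the difference of the second Chern numbers. We also obtain the exact range of the invariants.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A gapped, translation invariant quantum system with an odd time-reversal (TR) symmetry belongs to class {\bf AII}. Its Bloch-bundle is a \emph{\virg{Quaternionic}} vector bundle, or \emph{$\Q$-bundle}, in the sense of Dupont \cite{Du}. The $\Z_2$-indices of these systems were found by Fu, Kane and Mele \cite{KM,FKM}. Building on a preprint of Furuta, Kametani, Matsue and Minami \cite{FKMM}, De Nittis and Gomi \cite{DG1} assembled the indices into a class $\kappa$, the \emph{FKMM-invariant}, and used it to classify $\Q$-bundles in dimension $d\leqslant4$. We give a single argument for the four theorems stated in the introduction of \cite{DG1}. It consists of two observations:
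\begin{itemize}
\item A $\Q$-bundle of rank two with trivial determinant has a hidden \emph{parity} symmetry, and $\kappa$ is the list of its eigenvalues over the fixed points (Lemma \ref{lem:parity}).
\item If these eigenvalues agree for two bundles, an isomorphism is a nowhere vanishing section of a rank four real bundle on the orbit space, where no symmetry is left (Proposition \ref{prop:descent}).
\end{itemize}

The base spaces are those of \cite{DG1}.

\begin{definition}[FKMM-space]\label{def:FKMM}
A space $X$ with an involution $\tau$ is an \emph{FKMM-space} if it is a compact connected $\Z_2$-CW-complex, its fixed point set $X^\tau$ is finite and non-empty, and the equivariant Borel cohomology group $H^2_{\Z_2}(X,\Z(1))$ vanishes.
\end{definition}

Write $\VecQ(X,\tau)$ for the set of isomorphism classes of $\Q$-bundles of rank $2m\geqslant 2$. To \emph{add} two classes, form the Whitney sum and remove a trivial summand of rank $2m$. That this is a well defined group law is part of the statements below.

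\begin{theorem}[Group isomorphism: $d\leqslant3$]\label{thm:low}
For every FKMM-space of dimension at most $3$ and every $m$,
$$
\kappa\;:\;\VecQ(X,\tau)\;\longrightarrow\;H^2_{\Z_2}(X|X^\tau,\Z(1))
$$
is an isomorphism of groups.
\end{theorem}

Free and periodic systems correspond to the \emph{TR-sphere} $\tilde{\n S}^d\subset\R\times\R^d$, with $\tau(k_0,k)=(k_0,-k)$, and to the \emph{TR-torus} $\tilde{\n T}^d=\n U(1)^d$, with complex conjugation as involution. Note that $\tilde{\n S}^1=\tilde{\n T}^1$.

\begin{theorem}[Spheres and tori: $d\leqslant3$]\label{thm:ST}
For all $d\geqslant 1$, every $\Q$-bundle over $\tilde{\n S}^d$ or $\tilde{\n T}^d$ has even rank. For every $m$, the invariant $\kappa$ gives $\VecQ(\tilde{\n S}^1)=0$ and
$$
\VecQ(\tilde{\n S}^2)\simeq\VecQ(\tilde{\n S}^3)\simeq\VecQ(\tilde{\n T}^2)\simeq\Z_2\;,\qquad \VecQ(\tilde{\n T}^3)\simeq\Z_2^4\;.
$$
\end{theorem}

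In dimension four one also needs the Chern number $C:=\langle c_2,[X]\rangle$. We recall in Section \ref{sec:signs} that an element of $H^2_{\Z_2}(X|X^\tau,\Z(1))$ is a class $[s]$ of functions $s:X^\tau\to\{\pm1\}$.

\begin{theorem}[Group isomorphism: $d=4$]\label{thm:four}
Let $(X,\tau)$ be an FKMM-space which is a closed oriented $4$-manifold with $\tau$ smooth. Then $\Pi[s]:=\prod_{p\in X^\tau}s(p)$ depends only on the class $[s]$, and for every $m$ the pair $(\kappa,C)$ is a group isomorphism
$$
\VecQ(X,\tau)\;\simeq\;\big\{([s],C)\in H^2_{\Z_2}(X|X^\tau,\Z(1))\oplus\Z\ \big|\ \Pi[s]=(-1)^C\big\}\;.
$$
\end{theorem}

\begin{theorem}[Spheres and tori: $d=4$]\label{thm:ST4}
For every $m$, the pair $(\kappa,C)$ gives
\begin{align*}
\VecQ(\tilde{\n S}^4)&\simeq\big\{(\epsilon,C)\in\Z_2\oplus\Z\ \big|\ \epsilon=(-1)^C\big\}\simeq\Z\;,\\
\VecQ(\tilde{\n T}^4)&\simeq\big\{(\epsilon_1,\ldots,\epsilon_{11},C)\in\Z_2^{11}\oplus\Z\ \big|\ \epsilon_1\cdots\epsilon_{11}=(-1)^C\big\}\simeq\Z_2^{10}\oplus\Z\;.
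\end{align*}
The components $\epsilon_1,\ldots,\epsilon_{10}$ are \emph{weak}: they depend only on the restrictions of the bundle to three-dimensional subtori.
\end{theorem}

Let us compare these statements and their proofs with the literature. In \cite{DG1} the maps of Theorems \ref{thm:low} and \ref{thm:four} are asserted to be injective homomorphisms. For $d\leqslant3$ the proof there reduces the rank to two and then constructs an equivariant section of a bundle with fiber ${\rm S}\n U(2)$ taken from \cite{FKMM}. The images for spheres and tori are found through separate examples. For $d=4$ the proof computes the sets of equivariant homotopy classes of maps from $\n S^2$ and $\n S^3$ to $\n U(2)$. It also needs an extra hypothesis on the complement of a fixed point \cite[Assumption 5.1]{DG1}, and the general case is deferred. We do not know of a published proof of that case. Injectivity for $d\leqslant3$ was extended to general fixed point sets in \cite{DG2}, and surjectivity for three-dimensional FKMM-spaces is proved in \cite{DG3}. The result for $\tilde{\n T}^4$ goes back to \cite{FKMM}, which we know only through \cite{DG1}. For tori of dimension two or three there are also proofs by explicit construction of frames \cite{GP,FMP,MMP}.

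We keep two ideas from \cite{FKMM,DG1}: the use of the determinant (see also \cite{FM}) and the reduction to rank two. Moreover, their ${\rm S}\n U(2)$-bundle is the sphere bundle of our rank four bundle. The gain comes from passing to the vector bundle and pushing it down to $X/\tau$. One Euler class then gives injectivity in all dimensions $d\leqslant4$, with no extra hypothesis, together with the constraint $\Pi[s]=(-1)^C$. All examples are pullbacks of the Hopf bundle, and the group law comes from surjectivity. No equivariant classifying space or equivariant homotopy set has to be studied.

Some ingredients are familiar from other settings. That the $\Z_2$-indices are parity eigenvalues in the presence of an inversion symmetry is the criterion of Fu and Kane \cite{FK}. Inversion and time reversal then combine to a fiberwise quaternionic structure, as noted in \cite[Appendix B]{DG1} and exploited in \cite{LJQY}. Lemma \ref{lem:parity} is a converse in rank two, based on ${\rm S}\n U(2)={\rm Sp}(1)$. The bundle of $\n H$-linear maps between two quaternionic lines and its Euler class are standard in four-dimensional spin geometry. Relations between isotropy data and characteristic numbers are a common theme in the study of equivariant bundles on $4$-manifolds; see \cite{AH}.

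\section{\virg{Quaternionic} vector bundles}

\subsection{Definitions and classical facts}\label{sec:facts}
A $\Q$-bundle over $(X,\tau)$ is a complex vector bundle $\bb E$ with a continuous map $\Theta:\bb E\to\bb E$ that covers $\tau$, is anti-linear on fibers and satisfies $\Theta^2=-1$. With $\Theta^2=+1$ instead, the bundle is called \emph{\virg{Real}}. Isomorphisms must commute with $\Theta$. The \emph{trivial} $\Q$-bundles are the sums of copies of $X\times\C^2$ with $\Theta_0(x,a,b)=(\tau x,-\bar b,\bar a)$. Hermitian metrics are anti-linear in the first variable and are averaged so that $\Theta$ is anti-unitary.

For $p\in X^\tau$ the map $\Theta$ makes $\bb E_p$ a vector space over $\n H$. Hence $\bb E_p$ has even dimension $2m$ and has complex bases of the form $(v_1,\Theta v_1,\ldots,v_m,\Theta v_m)$, which may be chosen orthonormal. We call them \emph{Kramers bases}.

We use the following standard facts. The first serves only to translate the cohomological notation.
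\begin{enumerate}[(F1)]
\item On a compact $\Z_2$-CW-complex, $H^2_{\Z_2}(X,\Z(1))$ classifies \virg{Real} line bundles, and $H^1_{\Z_2}(X,\Z(1))$ is naturally the group of homotopy classes of \emph{equivariant} maps $u:X\to\n U(1)$, meaning $u\circ\tau=\bar u$ \cite{Ka}, \cite[Appendix A]{Go}.
\item An oriented real vector bundle of rank $4$ over a CW-complex of dimension at most $4$ has a nowhere vanishing section if and only if its Euler class $e$ is zero. For a complex bundle of rank $2$ one has $e=c_2$ \cite[\S\S12, 14]{MS}.
\item Quaternionic line bundles are classified by maps to $\HP^\infty$. The class $c_2$ of the tautological bundle generates $H^4(\HP^\infty,\Z)\simeq H^4(\HP^1,\Z)\simeq\Z$.
\item The Stiefel manifold $\n U(n)/\n U(k)$ is $2k$-connected \cite[\S25]{St}.
\end{enumerate}
From now until Section \ref{sec:ST}, $(X,\tau)$ is an FKMM-space.

\subsection{Reduction to rank two}

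\begin{lemma}[Extension]\label{lem:ext}
Let $P\to X$ be a fiber bundle with an involution covering $\tau$. Suppose that the fiber is $k$-connected and $\dim X\leqslant k+1$. Then any choice of a fixed element in each fiber $P_p$, $p\in X^\tau$, extends to an equivariant section.
\end{lemma}

\begin{proof}
The cells of $X$ outside $X^\tau$ come in pairs exchanged by $\tau$. Proceed by increasing dimension and choose one cell in each pair. The pullback of $P$ to the disk of this cell is trivial, so the section extends from the boundary by $k$-connectedness. On the other cell define it by equivariance.
\end{proof}

The next lemma is the case we need of the stable range theorem of \cite{DG1}.

\begin{lemma}[Rank two]\label{lem:rank}
If $\dim X\leqslant4$, every $\Q$-bundle is the sum of a $\Q$-bundle of rank two and a trivial one.
\end{lemma}

\begin{proof}
Let $P_x$ be the space of linear isometries $\varphi:\C^{2m-2}\to\bb E_x$, with the involution $\varphi\mapsto\Theta\varphi\,\Theta_0^{-1}$. The fiber $\n U(2m)/\n U(2)$ is $4$-connected, and orthonormal Kramers bases supply fixed elements over $X^\tau$. Lemma \ref{lem:ext} gives a trivial $\Q$-subbundle of rank $2m-2$. Its orthogonal complement is $\Theta$-invariant.
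\end{proof}

\section{The FKMM-invariant}

\subsection{Signs at the fixed points}\label{sec:signs}
Let $G$ be the group of restrictions to $X^\tau$ of equivariant maps $X\to\n U(1)$. By (F1) and the vanishing of $H^2_{\Z_2}(X,\Z(1))$, the exact sequence of the pair $(X,X^\tau)$ gives
\begin{equation}\label{eq:coker}
H^2_{\Z_2}(X|X^\tau,\Z(1))\;\simeq\;{\rm Map}(X^\tau,\{\pm1\})\,/\,G\;.
\end{equation}
For the same reason the \virg{Real} line bundle $\det\bb E$ is trivial. That is, $\bb E$ has a \emph{volume form}: a continuous, nowhere zero, alternating complex $2m$-form $\omega$ on the fibers with
$$
\omega(\Theta w_1,\ldots,\Theta w_{2m})\;=\;\overline{\omega(w_1,\ldots,w_{2m})}\;.
$$
The value of $\omega$ on a Kramers basis of $\bb E_p$ is real, since $\Theta$ turns each pair $(v,\Theta v)$ into $(\Theta v,-v)$. Its sign $s_\omega(p)$ is independent of the basis, because the Kramers bases form an orbit of the connected group ${\rm GL}_m(\n H)$. Up to a positive function, any other volume form is $u\omega$ with $u:X\to\n U(1)$ equivariant, and $s_{u\omega}=u|_{X^\tau}\,s_\omega$.

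\begin{definition}[FKMM-invariant, \cite{FKMM,DG1}]
$\kappa(\bb E)$ is the class of $s_\omega$ in \eqref{eq:coker}.
\end{definition}

Thus the representatives of $\kappa(\bb E)$ are exactly the functions $s_\omega$. Clearly $\kappa$ is multiplicative under Whitney sums and equals $1$ on trivial bundles. Since $\det\bb E$ is trivial, $c_1(\bb E)=0$, so $c_2$ is additive under Whitney sums.

\subsection{The hidden parity}
We view a \emph{quaternionic line bundle} as a rank two complex bundle with a fiber preserving anti-linear map $J$ such that $J^2=-1$. A \emph{parity} on it is an involution $\sigma$ of the total space that covers $\tau$ and is $\n H$-linear on fibers. For $p\in X^\tau$ the eigenspaces of $\sigma$ are $\n H$-subspaces of a line, so $\sigma$ acts on the fiber by a sign $\sigma_p$.

\begin{lemma}[Parity]\label{lem:parity}
\begin{enumerate}[{\rm (i)}]
\item A quaternionic line bundle with a parity is a $\Q$-bundle for $\Theta:=J\sigma$, and its FKMM-invariant is the class of $p\mapsto\sigma_p$.
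\item Let $(\bb E,\Theta)$ be a $\Q$-bundle of rank two, and let $s$ represent $\kappa(\bb E)$. Then $\Theta=J\sigma$ for some quaternionic structure $J$ and some parity $\sigma$ with $\sigma_p=s(p)$ for all $p\in X^\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both directions use the formula
\begin{equation}\label{eq:J}
\omega(v,w)\;=\;\langle Jv,w\rangle\;.
\end{equation}

(i) We have $\Theta^2=J^2\sigma^2=-1$. Average a metric so that $J$ is anti-unitary and $\sigma$ is unitary. Then \eqref{eq:J} defines a nowhere zero alternating form. It is a volume form because $\Theta$ is anti-unitary and commutes with $J$. Over $p\in X^\tau$ we get $\omega(v,\Theta v)=\sigma_p\|Jv\|^2$, so $s_\omega(p)=\sigma_p$.

(ii) Choose a volume form of norm one with $s_\omega=s$, and let \eqref{eq:J} define the anti-linear map $J$. In an orthonormal basis with $\omega(e_1,e_2)=1$ one finds $Je_1=e_2$ and $Je_2=-e_1$, so $J^2=-1$. Moreover $J$ commutes with $\Theta$, since
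$$
\langle J\Theta v,\Theta w\rangle=\omega(\Theta v,\Theta w)=\overline{\langle Jv,w\rangle}=\langle\Theta Jv,\Theta w\rangle\;.
$$
Hence $\sigma:=J^{-1}\Theta$ is complex linear, commutes with $J$, and has square $J^{-2}\Theta^2=1$. As in (i), $\sigma_p=s_\omega(p)$.
\end{proof}

The basic example is the Hopf bundle $\bb H$, that is, the tautological bundle over the space $\HP^1\simeq\n S^4$ of left lines in $\n H^2$. The map $(a,b)\mapsto(a,-b)$ induces an involution of $\HP^1$ and a parity on $\bb H$. In the coordinate $z=a^{-1}b\in\n H\cup\{\infty\}$ the involution is $z\mapsto-z$. The parity is $+1$ over $0$ and $-1$ over $\infty$. By Lemma \ref{lem:parity}\,(i), each equivariant map $f:X\to\HP^1$ gives a $\Q$-bundle $f^*\bb H$ with
\begin{equation}\label{eq:hopf}
\kappa(f^*\bb H)=[s]\;,\qquad s(p)=\begin{cases}+1&\text{if } f(p)=0,\\-1&\text{if } f(p)=\infty.\end{cases}
\end{equation}

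\subsection{Descent to the orbit space}
Let $q:X\to X/\tau$ be the projection. The orbit space is a CW-complex of the same dimension as $X$.

\begin{proposition}[Descent]\label{prop:descent}
Let $\bb E,\bb E'$ be $\Q$-bundles of rank two with $\kappa(\bb E)=\kappa(\bb E')$. There is an oriented real vector bundle $\bb V$ of rank four over $X/\tau$ such that:
\begin{enumerate}[{\rm (i)}]
\item if $\bb V$ has a nowhere vanishing section, then $\bb E\simeq\bb E'$ as $\Q$-bundles;
\item $q^*e(\bb V)=\pm\big(c_2(\bb E')-c_2(\bb E)\big)$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma \ref{lem:parity}\,(ii), write $\Theta=J\sigma$ and $\Theta'=J'\sigma'$ with $\sigma_p=\sigma'_p$ for all $p\in X^\tau$. The real vector bundle
$$
\bb W\;:=\;{\rm Hom}_{\n H}(\bb E,\bb E')
$$
has rank four and carries the involution $A\mapsto\sigma'A\sigma$, which covers $\tau$. \emph{Since the signs agree, this involution is the identity over $X^\tau$.} So for every $x\in X$, fixed or not, $\bb W$ has an invariant frame over the orbit $\{x,\tau x\}$. Extending its members to sections and averaging gives an invariant frame near the orbit. Therefore the quotient $\bb V$ of $\bb W$ by the involution is a vector bundle over $X/\tau$, and $q^*\bb V=\bb W$.

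Non-zero vectors $v\in\bb E_x$ and $v'\in\bb E'_x$ identify $\bb W_x$ with $\n H$ through $Av=\lambda v'$. The resulting orientation does not depend on $v,v'$, because $\n H\setminus\{0\}$ is connected. The involution preserves it, as one sees by using $\sigma v,\sigma'v'$ over $\tau x$. So $\bb V$ is oriented.

(i) A non-zero $\n H$-linear map between quaternionic lines is invertible. A nowhere vanishing section of $\bb V$ is thus an isomorphism $\bb E\to\bb E'$ that intertwines $J$ with $J'$ and $\sigma$ with $\sigma'$, hence $\Theta$ with $\Theta'$.

(ii) By (F3) and the K\"unneth formula for $\HP^\infty\times\HP^\infty$, there are integers $\alpha,\beta$ such that
$$
e\big({\rm Hom}_{\n H}(\bb L,\bb L')\big)\;=\;\alpha\,c_2(\bb L)+\beta\,c_2(\bb L')
$$
for all quaternionic line bundles $\bb L,\bb L'$. Take $\bb L'=\bb H$. For $\bb L=\bb H$ the identity is a nowhere vanishing section, so $\alpha+\beta=0$. For $\bb L$ trivial the bundle of homomorphisms is $\bb H$ itself, so $\beta=\pm1$ by (F2).
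\end{proof}

\section{Classification in dimension $d\leqslant3$}

\subsection{General FKMM-spaces}

\begin{proof}[Proof of Theorem \ref{thm:low}]
\emph{Injectivity.} By Lemma \ref{lem:rank} we may assume $m=1$. The bundle $\bb V$ of Proposition \ref{prop:descent} has rank $4>\dim X/\tau$, so it has a nowhere vanishing section.

\emph{Surjectivity.} The sphere $\HP^1$ is $3$-connected. By Lemma \ref{lem:ext} applied to $X\times\HP^1$, every map $X^\tau\to\{0,\infty\}$ extends to an equivariant map $f:X\to\HP^1$. By \eqref{eq:hopf}, every class is the invariant of some $f^*\bb H$, to which we add a trivial bundle of rank $2m-2$.

\emph{Group law.} By Lemma \ref{lem:rank}, $\bb E\oplus\bb E'$ is the sum of a trivial bundle of rank $2m$ and some $\bb E''$. Since $\kappa(\bb E'')=\kappa(\bb E)\kappa(\bb E')$, the class of $\bb E''$ is unique. Addition is therefore the group law transported by the bijection $\kappa$.
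\end{proof}

\begin{remark}[A shortcut for $d\leqslant3$]{\upshape
If only Theorem \ref{thm:low} is wanted, injectivity needs no reduction of the rank. Choose volume forms of norm one with $s_\omega=s_{\omega'}$. Let $P_x$ be the set of unitary maps $A:\bb E_x\to\bb E'_x$ with $A^*\omega'=\omega$, with the involution $A\mapsto\Theta'A\Theta^{-1}$. Over $p\in X^\tau$, a map sending one orthonormal Kramers basis to another is a fixed element of $P_p$. The fiber ${\rm S}\n U(2m)$ is $2$-connected, so Lemma \ref{lem:ext} gives an isomorphism. For $m=1$, $P$ is the sphere bundle of $\bb W$ and is the bundle used in \cite{FKMM,DG1}.
}\hfill$\blacktriangleleft$
\end{remark}

\subsection{TR-spheres and TR-tori}\label{sec:ST}

\begin{proposition}\label{prop:ST}
The spaces $\tilde{\n S}^d$ and $\tilde{\n T}^d$ are FKMM-spaces for all $d\geqslant1$. For $\tilde{\n S}^d$ with $d\geqslant2$, the group \eqref{eq:coker} is identified with $\Z_2$ by the product of the two signs. For $\tilde{\n T}^d$, each class has a unique representative equal to $+1$ at the $d+1$ fixed points with at most one coordinate $-1$. Its remaining values identify \eqref{eq:coker} with $\Z_2^{2^d-d-1}$.
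\end{proposition}

\begin{proof}
Give $\tilde{\n S}^d$ the cells of the suspension of the antipodal sphere $\n S^{d-1}$, and give $\tilde{\n T}^d$ the product cells. In both cases $H^1(X,\Z)$ and $H^2(X,\Z)$ are torsion-free, and $\tau^*$ acts on them by $-1$ and $+1$ respectively.

A \virg{Real} line bundle satisfies $\tau^*c_1=-c_1$, so $c_1=0$. It is then $X\times\C$ with a structure $(x,\lambda)\mapsto(\tau x,w(x)\bar\lambda)$, where $w:X\to\n U(1)$ and $w\circ\tau=w$. The class of $w$ in $H^1(X,\Z)$ is $\tau$-invariant, hence zero, so $w={\rm e}^{{\rm i}\phi}$ with $\phi$ real and continuous. The function $\phi\circ\tau-\phi$ has values in $2\pi\Z$ and vanishes on $X^\tau$, so it is zero. Thus ${\rm e}^{{\rm i}\phi/2}$ is a nowhere vanishing \virg{Real} section. By (F1), $H^2_{\Z_2}(X,\Z(1))=0$.

Next, write an equivariant $u:X\to\n U(1)$ as $\chi\,{\rm e}^{{\rm i}\phi}$, where $\chi$ is a character of the torus, or $\chi=1$ on spheres of dimension $d\geqslant2$. Characters are equivariant, so $\phi\circ\tau+\phi$ is a constant in $2\pi\Z$. Hence $G=\{\pm\chi|_{X^\tau}\}$. For spheres this is $\{\pm1\}$. For tori, exactly one element of $G$ takes any prescribed signs at the $d+1$ points in the statement.
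\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ST}]
The rank is even over a fixed point, hence everywhere. The rest follows from Theorem \ref{thm:low} and Proposition \ref{prop:ST}, since $2^d-d-1$ equals $0,1,4$ for $d=1,2,3$.
\end{proof}

\section{Classification in dimension $d=4$}

\begin{proof}[Proof of Theorem \ref{thm:four}]
In normal coordinates for an invariant Riemannian metric, $\tau$ is linear near each fixed point. The fixed point is isolated, so $\tau$ is $x\mapsto-x$ on $\R^4$. Since $X$ is connected, $\tau$ preserves the orientation. Therefore $M:=(X\setminus X^\tau)/\tau$ is a connected oriented $4$-manifold, doubly covered by $X\setminus X^\tau$. Removing finitely many points and using compact supports, we get
$$
H^4(X/\tau,\Z)\simeq H^4_c(M,\Z)\simeq\Z\;,\qquad H^4(X,\Z)\simeq H^4_c(X\setminus X^\tau,\Z)\simeq\Z\;,
$$
and $q^*$ is multiplication by $2$. For bundles of rank two with the same FKMM-invariant, Proposition \ref{prop:descent}\,(ii) becomes
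\begin{equation}\label{eq:half}
C(\bb E')-C(\bb E)\;=\;\pm\,2\,e(\bb V)\;,\qquad e(\bb V)\in\Z\;.
\end{equation}
By Lemma \ref{lem:rank} it suffices to prove injectivity and to find the image for $m=1$.

\emph{Injectivity.} If the Chern numbers also agree, then $e(\bb V)=0$. By (F2) and Proposition \ref{prop:descent}\,(i), the bundles are isomorphic.

\emph{Existence.} Let $s:X^\tau\to\{\pm1\}$ take the value $-1$ at $k$ points, and let $n\in\Z$. Choose small disjoint balls: an invariant one centered at each of these $k$ points, and $|n|$ pairs $B,\tau B$ away from $X^\tau$. Define an equivariant map $f:X\to\HP^1$ as follows. It sends the complement of the balls to $0$, and it sends each open ball homeomorphically onto $\HP^1\setminus\{0\}$, with the center going to $\infty$. On an invariant ball use a radial stretching of degree $+1$. It is equivariant because both involutions are $x\mapsto-x$ on $\R^4$. On each $B$ use a map whose degree is the sign of $n$, and define $f$ on $\tau B$ by equivariance. Both involutions preserve the orientation, so $\deg f=k+2n$. By \eqref{eq:hopf} and (F3),
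$$
\kappa(f^*\bb H)=[s]\;,\qquad C(f^*\bb H)=\pm(k+2n)\;,
$$
with a sign independent of $n$. So every pair $([s],C)$ with $C\equiv k \pmod 2$ occurs.

\emph{The constraint.} Let $s$ be any representative of $\kappa(\bb E)$. Applying \eqref{eq:half} to $\bb E$ and a bundle $f^*\bb H$ just constructed from $s$, we get
$$
(-1)^{C(\bb E)}\;=\;(-1)^k\;=\;\prod_{p\in X^\tau}s(p)\;.
$$
Every class $[s]$ is the invariant of some $\bb E$, so $\Pi$ is well defined, and the image of $(\kappa,C)$ is the stated subgroup. Since $\kappa$ is multiplicative and $C$ is additive, the group law is obtained as in the proof of Theorem \ref{thm:low}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ST4}]
Combine Theorem \ref{thm:four} with Proposition \ref{prop:ST}. For $\tilde{\n S}^4$ the coordinate $\epsilon$ is $\Pi[s]$. For $\tilde{\n T}^4$ let $\epsilon_1,\ldots,\epsilon_{11}$ be the remaining values of the normalized representative, with $\epsilon_{11}$ its value at $(-1,-1,-1,-1)$. Then $\Pi[s]=\epsilon_1\cdots\epsilon_{11}$, so $\epsilon_1,\ldots,\epsilon_{10}$ and $C$ are arbitrary and determine $\epsilon_{11}$. Each of the first ten points lies on a subtorus $\{z_j=1\}$, and a normalized representative restricts there to a normalized representative. Hence these ten components are weak.
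\end{proof}

\begin{thebibliography}{FKMM}

\bibitem[AH]{AH} Anvari, N.; Hambleton, I.: \emph{Finite group actions on 4-manifolds and equivariant bundles}. arXiv:2301.03105 (2023)

\bibitem[DG1]{DG1} De Nittis, G.; Gomi, K.: \emph{Classification of \virg{Quaternionic} Bloch-bundles: Topological Quantum Systems of type AII}. Commun. Math. Phys. {\bf 339}, 1--55 (2015); arXiv:1404.5804

\bibitem[DG2]{DG2} De Nittis, G.; Gomi, K.: \emph{The cohomological nature of the Fu-Kane-Mele invariant}. J. Geom. Phys. {\bf 124}, 124--164 (2018); arXiv:1603.09421

\bibitem[DG3]{DG3} De Nittis, G.; Gomi, K.: \emph{The FKMM-invariant in low dimension}. Lett. Math. Phys. {\bf 108}, 1225--1277 (2018); arXiv:1702.04801

\bibitem[Du]{Du} Dupont, J. L.: \emph{Symplectic bundles and $KR$-theory}. Math. Scand. {\bf 24}, 27--30 (1969)

\bibitem[FK]{FK} Fu, L.; Kane, C. L.: \emph{Topological insulators with inversion symmetry}. Phys. Rev. B {\bf 76}, 045302 (2007)

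\bibitem[FKM]{FKM} Fu, L.; Kane, C. L.; Mele, E. J.: \emph{Topological insulators in three dimensions}. Phys. Rev. Lett. {\bf 98}, 106803 (2007)

\bibitem[FKMM]{FKMM} Furuta, M.; Kametani, Y.; Matsue, H.; Minami, N.: \emph{Stable-homotopy Seiberg-Witten invariants and Pin bordisms}. UTMS preprint (2000)

\bibitem[FM]{FM} Freed, D. S.; Moore, G. W.: \emph{Twisted equivariant matter}. Ann. Henri Poincar\'e {\bf 14}, 1927--2023 (2013)

\bibitem[FMP]{FMP} Fiorenza, D.; Monaco, D.; Panati, G.: \emph{$\Z_2$ invariants of topological insulators as geometric obstructions}. Commun. Math. Phys. {\bf 343}, 1115--1157 (2016)

\bibitem[Go]{Go} Gomi, K.: \emph{A variant of $K$-theory and topological T-duality for Real circle bundles}. Commun. Math. Phys. {\bf 334}, 923--975 (2015)

\bibitem[GP]{GP} Graf, G. M.; Porta, M.: \emph{Bulk-edge correspondence for two-dimensional topological insulators}. Commun. Math. Phys. {\bf 324}, 851--895 (2013)

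\bibitem[Ka]{Ka} Kahn, B.: \emph{Construction de classes de Chern \'equivariantes pour un fibr\'e vectoriel R\'eel}. Comm. Algebra {\bf 15}, 695--711 (1987)

\bibitem[KM]{KM} Kane, C. L.; Mele, E. J.: \emph{$\Z_2$ topological order and the quantum spin Hall effect}. Phys. Rev. Lett. {\bf 95}, 146802 (2005)

\bibitem[LJQY]{LJQY} Lim, H.; Jung, J.; Qian, Y.; Yang, B.-J.: \emph{Quaternion-K\"ahler geometry of time reversal symmetric crystals}. arXiv:2608.03178 (2026)

\bibitem[MMP]{MMP} Manzoni, F.; Monaco, D.; Peluso, G.: \emph{Absolute and relative invariants for low-dimensional topological insulators}. arXiv:2609.32442 (2026)

\bibitem[MS]{MS} Milnor, J. W.; Stasheff, J. D.: \emph{Characteristic Classes}. Princeton University Press, 1974

\bibitem[St]{St} Steenrod, N.: \emph{The Topology of Fibre Bundles}. Princeton University Press, 1951

\end{thebibliography}

\end{document}
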